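\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\vth}{\vartheta}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\mem}[1]{\langle #1\rangle_t}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Learning dissipation, force and state]{Learning the dissipation, force and state of a fluid from partial observations, without an excitation hypothesis}
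\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an on-the-fly algorithm that learns the dissipation operator, the large-scale force and the state of a periodic incompressible flow together, from finitely many Fourier modes. The dissipation may be a sum of several powers of the Laplacian with unknown coefficients and exponents, and the force may be any bounded function of time. If the data resolve a fixed multiple of the forcing and dissipation wavenumbers, then the state is recovered exponentially fast, up to an error linear in the noise. No non-degeneracy or excitation hypothesis is made, and this conclusion holds even for flows whose parameters cannot be identified. With exact data the parameters also converge exponentially, unless the flow accumulates on a trigonometric polynomial. For the two-dimensional Navier--Stokes equations at Grashof number $G$, we deduce that viscosity, drag and almost every steady force in a fixed band are recovered simultaneously from $O(G\log G)$ modes. We also obtain exact recovery from local averages and from data that are sparse in time.
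\end{abstract}

\maketitle

{\noindent\small\it{\bf Keywords:} parameter estimation, data assimilation, determining modes, identifiability, Navier--Stokes equations, inverse problems}

\tableofcontents

\section{Introduction}

A simulation of a fluid needs an initial state, a force and a law of dissipation. In practice all three are uncertain, and only the large scales of the flow are measured. One would like to infer all three from these measurements as they arrive.

When only the state is unknown, the theory is well developed. Foias and Prodi \cite{FP} showed that finitely many modes determine the long-time behavior of the two-dimensional (2D) Navier--Stokes equations. The unobserved modes can be computed by inserting the data into the model \cite{OT,HOT}, or by nudging the model toward the data \cite{AOT}.

Carlson, Hudson and Larios \cite{CHL} used nudging to update an unknown viscosity. Carlson, Hudson, Larios, Martinez, Ng and Whitehead \cite{CHLMNW} proved convergence of such updates for the Lorenz system, under a non-degeneracy condition. They anticipated a rigorous theory for several parameters in a partial differential equation, and gave numerical evidence for noisy and sparse data. Since then, the viscosity of the 2D Navier--Stokes equations has been recovered when the force is known and some form of non-degeneracy holds \cite{M1,BH,MSW}. The force has been recovered when the viscosity is known \cite{M2,FLMW,BCKM}. Several parameters have been recovered numerically for the Kuramoto--Sivashinsky equation \cite{PWM}, and rigorously for finite-dimensional systems, again under non-degeneracy conditions \cite{MMW,ABH}. For the Navier--Stokes equations, the multi-parameter problem is left for future work in \cite{MSW}, as is the joint recovery of viscosity and force in \cite{RRW}.

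In the joint problem, degeneracy really occurs. A steady shear flow solves the equations for every viscosity once the force is adjusted. Near such a flow the data carry arbitrarily little information about the parameters. An argument that divides by the amount of excitation then asks for arbitrarily many observations.

We show that this loss can be avoided. A number of modes fixed by a priori bounds determines the state in all cases, and determines everything about the parameters that the full state determines. An explicit algorithm finds both at an exponential rate.

The reason is that \emph{a wrong model cannot hide in the unobserved scales}. If the force is confined to large scales, energy can reach the small scales only by passing through each annulus of the spectrum in between. Every such annulus therefore controls the whole tail, linearly and with a small constant. Two sums of powers can nearly agree on a few annuli, but not on all of them. On an annulus where they differ, the observed effect of the model error dominates its effect on the unobserved modes, however small both may be.

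Section \ref{sect:multi} derives the algorithm, states the main theorems and compares them with earlier results. Section \ref{sect:appl} treats the 2D Navier--Stokes equations, local averages and sparse sampling. All proofs are in Section \ref{sect:proofs}, and Section \ref{sect:conc} records the limits of the method.

\section{Multi-parameter recovery}\label{sect:multi}

\subsection{Derivation of the recovery algorithm}

Let $\T^d=(\R/2\pi\mathbb Z)^d$ with $d\in\{1,2,3\}$. Let $H$ be the space of mean-free $L^2$ vector fields on $\T^d$ that are divergence-free if $d\ge2$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and $\cP$ for the orthogonal projection onto $H$. Let $P_r$ be the orthogonal projection onto the fields in $H$ with wavenumbers $|k|\le r$, and let $Q_r=\cP-P_r$. We use the symmetric bilinear form
\[
B(v,z)=\tfrac12\cP\dv(v\otimes z+z\otimes v).
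\]
The system of interest is
\begin{equation}\label{eq:model}
u_t+L_\theta u+B(u,u)=g_\theta+f(t)+e(t).
\end{equation}
Here $L_\theta$ multiplies the Fourier coefficient at $k$ by $\ell_\theta(|k|)$, where
\[
\ell_\theta(r)=\sum_{j=1}^p\kappa_jr^{s_j}.
\]
Fix an integer $s\ge2$ and wavenumbers $0\le M_0\le M$ with $M\ge1$. The unknown parameter $\theta=(\kappa_1,\dots,\kappa_p,s_1,\dots,s_p,g_\theta)$ lies in a known compact set
\[
\Theta\subset\R^p\times[-s,s]^p\times(P_M-P_{M_0})H.
\]
The force $f(t)\in P_{M_0}H$ is also unknown, and no law is assumed for its dependence on time. Thus $M_0=0$ describes a steady force, and $M_0=M$ an arbitrary band-limited one. The term $e$ is an unknown model error. Any parameter that happens to be known is fixed through the choice of $\Theta$. We assume that, for some $\nu_0>0$,
\begin{equation}\label{cond:ell}
\ell_\vth(r)\ge\nu_0r^2\qquad\text{for all }r\ge M\text{ and }\vth\in\Theta.
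\end{equation}
For $d\ge2$ this covers the Navier--Stokes equations with drag, hyperviscosity and additional fractional dissipation. For $d=1$ it covers the Kuramoto--Sivashinsky equation.

Put $m=s+2$. We consider solutions with $e$ bounded in $H^m\cap H$ and
\begin{equation}\label{cond:u}
\|\nabla u(t)\|_\infty\le K,\qquad \|u(t)\|_{H^m}+\|u_t(t)\|_{H^1}\le R,
\end{equation}
where $K,R>0$ are known. The data are a measurable function
\begin{equation}\label{eq:data}
y(t)=P_Nu(t)+\eta(t),\qquad \eta(t)\in P_NH,\qquad\|\nabla\eta(t)\|_\infty\le K.
\end{equation}
The size of the errors is $\delta(t)=\|\eta(t)\|+\|e(t)\|_{H^m}$.

The algorithm has two rates, $\al>0$ and $\mu\ge2\al$. It produces a piecewise constant estimate $\tth(t)$ of $\theta$ and an estimate $q(t)$ of $Q_Nu(t)$. Fix a smooth nonincreasing function $\psi$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Let $S_r$ be the Fourier multiplier $\psi(|k|/r)$, and let $T_r=I-S_r$.

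\smallskip\noindent\emph{The state.} We insert the data directly and solve for the remaining modes:
\begin{equation}\label{eq:q}
q_t+L_{\tth(t)}q+Q_N\cB=0,\qquad q(0)=0.
\end{equation}
The term $\cB$ is a truncated version of $B(y+q,y+q)$. Let $\chi$ be the nearest-point projection of $\R^d$ onto the ball of radius $\al/N$ about the origin. Then
\begin{equation}\label{def:B}
\cB=B(v,v)+2B(v,\sigma)+\cP\dv\big(\chi(\sigma)\otimes\chi(\sigma)\big),\qquad v=S_{N/2}y,\quad\sigma=y+q-v.
\end{equation}
The truncation makes \eqref{eq:q} globally well posed in every dimension. It will be inactive on the true solution.

\smallskip\noindent\emph{The parameters.} For a function $\phi$ of time, let $\bar\phi$ be its nudged copy and $\mem{\phi}$ its size over the recent past:
\[
\bar\phi_t=-\mu(\bar\phi-\phi),\quad\bar\phi(0)=0,\qquad\qquad \mem{\phi}^2=\al\int_0^te^{-\al(t-\tau)}\|\phi(\tau)\|^2\,d\tau.
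\]
Set $n=N/4$ and $\Pi=P_n-P_{M_0}$. Applying $\Pi$ to \eqref{eq:model} removes $f$. Taking nudged copies replaces $u_t$ by $\mu(u-\bar u)$, up to a transient. This suggests testing a candidate $\vth\in\Theta$ through the residual
\begin{equation}\label{def:res}
\cR_\vth=\Pi\Big[\mu(y-\bar y)+\overline{L_\vth y-g_\vth+\cB}\Big],\qquad F_t(\vth)=\mem{\cR_\vth}^2.
\end{equation}
Let $t_0=0$ and choose any $\theta_0\in\Theta$. We keep $\tth=\theta_j$ on $[t_j,t_{j+1})$, where
\begin{equation}\label{def:update}
t_{j+1}=\inf\Big\{t>t_j:\ F_t(\theta_j)\ge\min_\Theta F_t+e^{-\al t}\Big\},\qquad \theta_{j+1}\in\operatorname*{argmin}_\Theta F_{t_{j+1}}.
\end{equation}

The data are never differentiated, and no history is stored. Indeed, $F_t(\vth)$ is a quadratic polynomial in $g_\vth$ and the numbers $\ell_\vth(|k|)$, $|k|\le n$, whose coefficients solve linear relaxation equations. If the exponents are known and $\Theta$ is convex, each update is a convex least-squares problem.

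\subsection{Statements of main theorems}

For $\vth\in\Theta$, define the \emph{discrepancy}
\begin{equation}\label{def:D}
D_\vth(t)=Q_{M_0}(L_\vth-L_\theta)u(t)-(g_\vth-g_\theta).
\end{equation}
The field $u$ solves \eqref{eq:model} with $\vth$ in place of $\theta$, a different $f$, and $e+D_\vth$ in place of $e$. So $D_\vth$ measures how well an observer of the \emph{entire} velocity field could tell $\vth$ from $\theta$. If $D_\vth\equiv0$, no method can tell them apart.

By the \emph{a priori data} we mean $d,p,s,\Theta,\nu_0,M_0,M,N,K,R$ and $\al$.

\begin{Thm}\label{thm:main}
There is a constant $C_0$, depending only on $d,p,s$, with the following property. Suppose that \eqref{cond:ell} holds and that
\begin{equation}\label{cond:N}
N\ge C_0M,\qquad C_0K\le\al\le\nu_0N^2/C_0.
\end{equation}
Let $\mu\ge\mu_0$, where $\mu_0$ depends only on the a priori data. Let $u$ and $y$ satisfy \eqref{eq:model}, \eqref{cond:u} and \eqref{eq:data} on $[0,T)$, where $T\le\infty$. Then the algorithm is defined on $[0,T)$, it makes finitely many updates on each compact subinterval, and
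\begin{equation}\label{est:main}
\|q(t)-Q_Nu(t)\|^2+\mem{\bar D_{\tth(t)}}^2\le C\cN(t),\qquad \cN(t):=e^{-\al t/2}+\int_0^te^{-\al(t-\tau)/2}\delta(\tau)^2\,d\tau.
\end{equation}
The constant $C$ depends only on the a priori data and $\mu$.
\end{Thm}

In $\mem{\bar D_{\tth(t)}}$ the parameter is frozen at its current value $\tth(t)$. Thus the current model fits the recent past of the full state, including the modes that were never observed. A rate $\al$ satisfying \eqref{cond:N} exists as soon as
\[
N\ge C_0\max\big\{M,\ (K/\nu_0)^{1/2}\big\},
\]
and $(K/\nu_0)^{1/2}$ is the dissipation wavenumber of the flow. The bound $R$ affects $\mu_0$ and $C$, but not $N$.

From now on we assume \eqref{cond:ell}, \eqref{cond:N} and $\mu\ge\mu_0$. The next result is a theorem on determining modes for two flows that obey \emph{different} equations.

\begin{Thm}\label{thm:det}
Let $u$ and $u'$ solve \eqref{eq:model} on $(-\infty,0]$ with $e=0$, with parameters $\theta,\theta'\in\Theta$ and forces $f,f'$. Suppose that both satisfy \eqref{cond:u}. Then
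\[
\sup_{t\le0}\|u(t)-u'(t)\|\le C\sup_{t\le0}\|P_N(u(t)-u'(t))\|,
\]
where $C$ depends only on the a priori data. In particular, if $P_Nu=P_Nu'$, then $u=u'$ and $D_{\theta'}\equiv0$.
\end{Thm}

We turn to the parameters themselves. Different values of $\theta$ may describe the same operator, so we measure the error by
\[
\dist(\vth,\theta)=\max_{1\le r\le N}|\ell_\vth(r)-\ell_\theta(r)|+\|g_\vth-g_\theta\|.
\]
If the exponents are known and distinct, this is equivalent to the Euclidean distance. The excitation of the full state is
\[
\lambda(t)=\inf\big\{\mem{\bar D_\vth}^2/\dist(\vth,\theta)^2:\ \vth\in\Theta,\ \dist(\vth,\theta)>0\big\}.
\]
It does not depend on the data. A \emph{limit trajectory} of $u$ is a limit in $H$, locally uniform on $(-\infty,0]$, of translates $u(\tau_j+\cdot)$ with $\tau_j\to\infty$. We call it a \emph{trigonometric polynomial} if all but finitely many of its Fourier coefficients vanish identically.

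\begin{Thm}\label{thm:par}
In the setting of Theorem \ref{thm:main} with $T=\infty$, we have $\lambda(t)\dist(\tth(t),\theta)^2\le C\cN(t)$. If no limit trajectory of $u$ is a trigonometric polynomial, then $\liminf_{t\to\infty}\lambda(t)>0$.

Whenever $\liminf_{t\to\infty}\lambda(t)>0$ and $\delta=0$, the three errors
\[
\|y+q-u\|,\qquad\dist(\tth,\theta),\qquad\big\|P_{M_0}(y_t+L_{\tth}y+\cB)-f\big\|
\]
are $O(e^{-\al t/4})$ as $t\to\infty$.
\end{Thm}

Weak excitation can enlarge the constant in the last statement. It affects neither the rate nor the number of modes.

\subsection{Comparison with earlier recovery results}

The analyses in \cite{CHLMNW,M1,MMW} assume a lower bound on the denominator of an update formula, and their requirements on the algorithm grow as that bound decreases. For the viscosity alone, \cite{BH} gives an a priori condition instead, which keeps the solution away from zero. The recent work \cite{MSW} identifies an excitation threshold for the viscosity on finite time windows, in the regime where $N\gtrsim U/\nu$ and $U$ is the size of the velocity. To our knowledge, Theorems \ref{thm:main} and \ref{thm:par} are the first convergence results for the Navier--Stokes equations with dissipation and force both unknown. The forces treated in \cite{BCKM} need not be band-limited, so that work, which has known viscosity, is not contained in ours.

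The components of the algorithm are familiar. Direct insertion comes from \cite{OT,HOT}, and its use for parameter recovery is proposed in \cite{CHLMNW}. Least-squares updates were combined with nudging in \cite{PWM,MMW}. Filtered residuals, exponential forgetting and the switching rule \eqref{def:update} come from adaptive control \cite{IS,MMG}, as does the aim of matching outputs without excitation. Truncating the nonlinearity is standard for inertial manifolds \cite{FST}. The new ingredient is Proposition \ref{prop:tail}, which bounds the unobserved part of every discrepancy by its observed part.

\begin{Rmk}
Some gap between $M$ and $N$ is necessary. Let $d=2$, and choose $x\in P_NH$ with $Q_NB(x,x)\ne0$. For small $a$, the implicit function theorem gives a solution of $-\nu\Delta q_\nu+Q_NB(ax+q_\nu,ax+q_\nu)=0$ in $Q_NH$, with
\[
q_\nu=a^2(\nu\Delta)^{-1}Q_NB(x,x)+O(a^3).
\]
Then $ax+q_\nu$ is a steady flow with viscosity $\nu$ and a force in $P_NH$. Different viscosities give different flows with the same observed modes.
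\end{Rmk}

\section{Dependence on the dynamics and on the observations}\label{sect:appl}

\subsection{The two-dimensional Navier--Stokes equations}

In two dimensions the hypotheses can be verified in advance. Let $M\ge2$ be an integer, let $G\ge1$, and consider
\begin{equation}\label{eq:nse}
u_t-\nu\Delta u+\gamma u+B(u,u)=g,\qquad\nu\in[\nu_0,\nu_1],\quad\gamma\in[0,\gamma_1],\quad g\in P_MH,\quad\|g\|\le\nu_0^2G.
\end{equation}
All of $\nu$, $\gamma$ and $g$ are unknown. We take $M_0=0$ and exact data.

\begin{Thm}\label{thm:nse}
There is an absolute constant $c$ such that, if
\[
N^2\ge c\big(M^2+MG\log(e+MG)\big),
\]
then $\al$ and $\mu$ can be chosen from $N,M,G,\nu_0,\nu_1,\gamma_1$ so that the following hold. Every solution of \eqref{eq:nse} enters a fixed absorbing set, and we start the algorithm at any later time.
\begin{enumerate}
\item[(a)] For all $\nu,\gamma,g$ and every solution, $y+q-u\to0$ exponentially.
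\item[(b)] For each $(\nu,\gamma)$ there is a Lebesgue-null set in $P_MH$ such that, for $g$ outside this set and for every solution, the estimates of $\nu$, $\gamma$ and $g$ converge exponentially to the true values.
\end{enumerate}
\end{Thm}

For fixed $M$ this uses $O(G\log G)$ modes, which is the order used in \cite{AOT} with all parameters known. Steady shear flows show that the null set cannot be omitted.

\begin{Rmk}
For $d=1$ and $g_\theta=f=e=0$, the only trigonometric polynomial solution is zero, because a top wavenumber $k$ generates the wavenumber $2k$. Theorem \ref{thm:par} therefore recovers the linear coefficients of the Kuramoto--Sivashinsky equation along every solution that stays away from zero. This problem was studied numerically in \cite{PWM}.
\end{Rmk}

\subsection{Recovery from local averages}

Return to \eqref{eq:model}. Partition $\T^d$ into cubes of side $h$, and let $I_h$ replace a field by its average on each cube. Suppose that only $I_hu$ is observed. Define $y(t)\in P_NH$ by the linear system
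\begin{equation}\label{eq:avg}
P_NI_h(y+q)=P_NI_hu.
\end{equation}

\begin{Thm}\label{thm:avg}
There is $h_0>0$, depending only on the a priori data and $\mu$, such that for $h\le h_0$ and every solution satisfying \eqref{cond:u} with $e=0$,
\[
\|y+q-u\|^2+\mem{\bar D_{\tth(t)}}^2\le Ce^{-\al t/4}\qquad\text{for all }t\ge0.
\]
\end{Thm}

\subsection{Recovery with sparse sampling}

Let $M_0=0$ and $e=0$. Suppose that $P_Nu$ is observed only at the times $j\tau_*$, $j=0,1,2,\dots$. We reset $y(j\tau_*)=P_Nu(j\tau_*)$, and between these times we solve
\begin{equation}\label{eq:sparse}
y_t+P_N(L_{\tth}y+\cB)=g_{\tth}.
\end{equation}

\begin{Thm}\label{thm:sparse}
Suppose that \eqref{cond:u} holds and that $\lambda_\infty:=\liminf_{t\to\infty}\lambda(t)>0$. If $\tau_*$ is below a positive threshold depending only on the a priori data, $\mu$ and $\lambda_\infty$, then $\|y+q-u\|+\dist(\tth,\theta)=O(e^{-\al t/8})$.
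\end{Thm}

The sampling interval stays fixed while the error tends to zero, as was seen numerically for the Lorenz system in \cite{CHLMNW}. Theorem \ref{thm:sparse} applies to every flow in Theorem \ref{thm:nse}(b).

\section{Proofs of main results}\label{sect:proofs}

We write $c$ for constants depending only on $d,p,s$, and $C$ for constants that may also depend on the a priori data and $\mu$. We put
\[
\eps=K/\al\le1/C_0,\qquad w=q-Q_Nu.
\]
The constants $c$ do not depend on $C_0$. We may therefore assume that $c\eps$ and $c/C_0$ are small, which we do finitely many times.

\subsection{A priori estimates}

Let $\cF$ be the set of functions $\varphi(r)=\Phi(\log(r/n))$, $r>0$, where $\Phi$ is a real solution of
\[
\prod_{j=1}^{2p}\Big(\frac d{dx}-\beta_j\Big)\Phi=0\qquad\text{for some }\beta_1,\dots,\beta_{2p}\in[-s,s].
\]
Every multiple of a difference $\ell_\vth-\ell_\theta$ belongs to $\cF$. The following lemma is an elementary relative of the Tur\'an--Nazarov inequality \cite{Naz}.

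\begin{Lem}\label{lem:symbol}
\begin{enumerate}
\item[(a)] A nonzero $\varphi\in\cF$ has at most $2p-1$ zeros.
\item[(b)] A sequence in $\cF$ that is bounded on $[1,N]$ has a subsequence converging locally uniformly to an element of $\cF$.
\item[(c)] For each $\varphi\in\cF$ there is $r\in[32^{-2p}n,\,n/32]$ such that
\[
|\varphi(\rho)|\le c\,(\rho/n)^{s+1}\min_{[r,8r]}|\varphi|\qquad\text{for all }\rho\ge n.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) follows by induction on the order of the equation, on applying Rolle's theorem to $e^{-\beta_1x}\Phi$.

Call $\varphi$ normalized if $(\Phi(0),\dots,\Phi^{(2p-1)}(0))$ is a unit vector. The normalized functions are parametrized continuously by a compact set of roots and Cauchy data. Let $r_i=32^{-i}n$ for $1\le i\le2p$. The $2p$ intervals $[r_i,8r_i]$ are disjoint. By (a), the two quantities
\[
\max_{[1,N]}|\varphi|,\qquad\max_i\min_{[r_i,8r_i]}|\varphi|
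\]
are positive on the compact set. They are continuous, hence bounded below. The first lower bound shows that a sequence as in (b) has bounded Cauchy data, which proves (b).

The second lower bound depends only on $p$ and $s$, because the intervals do not depend on $n$ in the variable $x$. Solving the $2p$ first-order equations in turn gives $|\Phi(x)|\le c(1+x)^{2p}e^{sx}\le ce^{(s+1)x}$ for $x\ge0$ and normalized $\varphi$. This proves (c).
\end{proof}

The next estimates are standard in Littlewood--Paley theory \cite{BCD}. For a Lipschitz field $b\in H$, define
\[
\cC_r(b)z=B(b,T_rz)-T_rB(b,z)=S_rB(b,z)-B(b,S_rz).
\]

\begin{Lem}\label{lem:comm}
For $r>0$ and $z\in H\cap H^1$,
\begin{gather*}
\|\nabla S_rb\|_\infty+r\|T_rb\|_\infty\le c\|\nabla b\|_\infty,\\
|(B(b,z),z)|\le c\|\nabla b\|_\infty\|z\|^2,\qquad\|\cC_r(b)z\|\le c\|\nabla b\|_\infty\|z\|.
\end{gather*}
\end{Lem}

\begin{proof}
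The operator $S_r$ is convolution over $\R^d$ with $\Psi_r(x)=r^d\Psi(rx)$, where $\Psi$ is a Schwartz function of integral one. This gives the first line. Integration by parts gives $(B(b,z),z)=\frac12(z\cdot\nabla b,z)$. Finally, $\cP$ is a contraction that commutes with $S_r$, and
\[
S_r\partial_j(b_iz_l)-\partial_j(b_iS_rz_l)=\int_{\R^d}\partial_j\Psi_r(x')\big(b_i(x-x')-b_i(x)\big)z_l(x-x')\,dx'-(\partial_jb_i)S_rz_l.
\]
The integral of $|x'||\nabla\Psi_r(x')|$ does not depend on $r$, so Young's inequality gives the last bound.
\end{proof}

We will also use the inequality
\begin{equation}\label{est:bar}
\mem{\bar\phi}^2\le\frac{\mu}{\mu-\al}\mem{\phi}^2\le2\mem{\phi}^2.
\end{equation}
It follows from Jensen's inequality, $\|\bar\phi(t)\|^2\le\mu\int_0^te^{-\mu(t-\tau)}\|\phi(\tau)\|^2d\tau$, and Fubini's theorem.

We now prove the main estimate. It concerns the true solution only, and does not involve the algorithm.

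\begin{Prop}\label{prop:tail}
If $\mu\ge\mu_0$, then for all $\vth\in\Theta$ and $t\in[0,T)$,
\begin{equation}\label{est:tail}
\|Q_nD_\vth(t)\|^2+\mem{Q_nD_\vth}^2\le c\eps^2\mem{P_n\bar D_\vth}^2+C\big(e^{-\al t}+\mem{\delta}^2\big).
\end{equation}
\end{Prop}

\begin{proof}
Let $\varphi=\ell_\vth-\ell_\theta$, and take $r$ from Lemma \ref{lem:symbol}(c). By \eqref{cond:N} with $C_0$ large,
\[
r\ge M,\qquad\nu_0r^2\ge\al,\qquad32r\le n.
\]

\emph{Step 1: the equation above a given scale.} Let $\rho\ge r$ and $b=u+S_\rho u$, so that $\|\nabla b\|_\infty\le cK$. Since $B$ is symmetric,
\[
B(u,u)=B(S_\rho u,S_\rho u)+B(b,T_\rho u).
\]
The first term on the right has wavenumbers at most $4\rho$, as do $g_\theta$ and $f$. All three are annihilated by $T_{4\rho}$. Also $T_{4\rho}T_\rho=T_{4\rho}$. Hence $z=T_{4\rho}u$ satisfies
\begin{equation}\label{eq:z}
z_t+L_\theta z+B(b,z)=\cC_{4\rho}(b)T_\rho u+T_{4\rho}e.
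\end{equation}
Apart from $e$, the source is linear in $T_\rho u$, however large the low modes are. On wavenumbers above $4r$ we have $L_\theta\ge16\al$, by \eqref{cond:ell}.

\emph{Step 2: the first scale.} Take $\rho=r$ and $z=T_{4r}u$. Write $T_ru=a+z$, where $a=(S_{4r}-S_r)u$. The multiplier defining $a$ takes values in $[0,1]$ and is supported in $r<|k|<8r$. Let $\cC=Q_{4r}\cC_{4r}(b(t))$, an operator of norm at most $cK$ on $H$. To replace $a$ by $\bar a$ in \eqref{eq:z}, put
\[
\zeta=z-\mu^{-1}\cC\bar a.
\]
Apply $Q_{4r}$ to \eqref{eq:z} and use $\bar a_t=\mu(a-\bar a)$. This gives
\begin{gather*}
\zeta_t+L_\theta\zeta+Q_{4r}B(b,\zeta)=\cC(\zeta+\bar a)+T_{4r}e+\mu^{-1}J,\\
J=\cC^2\bar a-L_\theta\cC\bar a-Q_{4r}B(b,\cC\bar a)-\cC_t\bar a,
\end{gather*}
where $\cC_t=Q_{4r}\cC_{4r}(b_t)$.

The field $\bar a$ has wavenumbers below $N$, so each of its derivatives is bounded pointwise by a multiple of $\|\bar a\|$. By \eqref{cond:u}, both $\|\cC\bar a\|_{H^{m-1}}$ and $\|\cC_t\bar a\|$ are bounded by multiples of $\|\bar a\|$. Since $L_\theta$ has order at most $s<m-1$, we get $\|J\|\le C'\|\bar a\|$. Here $C'$ depends only on the a priori data, and not on $\mu$, $r$ or $\vth$. Set
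\[
\mu_0=\max\{2\al,\,C'/K\}.
\]
Testing with $\zeta=Q_{4r}\zeta$ and using Lemma \ref{lem:comm}, we obtain
\[
\tfrac12\tfrac d{dt}\|\zeta\|^2+16\al\|\zeta\|^2\le cK\|\zeta\|^2+(cK\|\bar a\|+\delta)\|\zeta\|.
\]
Since $K=\eps\al$ and $cK/\mu\le1$, it follows that
\begin{equation}\label{est:zeta}
\tfrac d{dt}\|\zeta\|^2+3\al\|\zeta\|^2\le c\eps^2\al\|\bar a\|^2+C\delta^2,\qquad\|z\|\le\|\zeta\|+\|\bar a\|.
\end{equation}

\emph{Step 3: all smaller scales.} Let $H_j=\|T_{4^jr}u\|$, so that $H_1=\|z\|$ and $H_j\le H_{j-1}$. For $j\ge2$, the energy estimate for \eqref{eq:z} with $\rho=4^{j-1}r$ gives
\[
\tfrac d{dt}H_j^2+4\al H_j^2\le c\eps^2\al H_{j-1}^2+\al^{-1}\|T_{4^jr}e\|^2.
\]
Define $Y=\sum_{j\ge2}4^{2(s+1)j}H_j^2$. Since $H_j\le(4^jr)^{-m}R$ and $m=s+2$, the series converges uniformly and $Y\le C$. Summing the inequalities, we find, in the sense of distributions,
\[
Y'+4\al Y\le c\eps^2\al\big(\|z\|^2+Y\big)+C\delta^2.
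\]
Add \eqref{est:zeta}. For small $\eps$, the function $V=Y+\|\zeta\|^2$ satisfies
\[
V'+2\al V\le c\eps^2\al\|\bar a\|^2+C\delta^2,\qquad V(0)\le C.
\]
Multiplying by $e^{\al t}$ and integrating yields
\begin{equation}\label{est:V}
V(t)+\al\int_0^te^{-\al(t-\tau)}V(\tau)\,d\tau\le c\eps^2\mem{\bar a}^2+C\big(e^{-\al t}+\mem{\delta}^2\big).
\end{equation}

\emph{Step 4: the symbol.} Let $\varphi_*=\min_{[r,8r]}|\varphi|$. Then $\varphi_*\le C$, because $\Theta$ is compact. On wavenumbers above $M$, the Fourier coefficients of $D_\vth$ are $\varphi(|k|)\hat u_k$. Hence
\[
\varphi_*\|\bar a\|\le\|P_n\bar D_\vth\|.
\]
If $|k|>n\ge32r$, choose $j\ge2$ with $2\cdot4^jr\le|k|<2\cdot4^{j+1}r$. The multiplier of $T_{4^jr}$ equals one at $k$, and $|k|/n\le4^j$. Lemma \ref{lem:symbol}(c) therefore gives
\[
\|Q_nD_\vth\|^2\le c\varphi_*^2Y\le c\varphi_*^2V.
\]
Multiplying \eqref{est:V} by $\varphi_*^2$ proves \eqref{est:tail}.
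\end{proof}

The last estimate controls the state error for any choice of update times and values.

\begin{Prop}\label{prop:w}
Let $\tth$ be piecewise constant with values in $\Theta$. Then \eqref{eq:q} has a unique solution, and
\begin{gather}
\|P_n(\cB-B(u,u))\|\le\al\|w\|+C\|\eta\|,\qquad\|P_N(\cB-B(u,u))\|\le C(\|w\|+\|\eta\|),\label{est:stress}\\
\tfrac d{dt}\|w\|^2+2\al\|w\|^2\le\al^{-1}\|Q_nD_{\tth(t)}(t)\|^2+C\delta^2.\label{est:w}
\end{gather}
\end{Prop}

\begin{proof}
The map $q\mapsto\cB$ is globally Lipschitz from $L^2$ to $H^{-1}$, uniformly in time, and $L_\vth\ge-\nu_0\Delta$ on $Q_NH$. On each interval where $\tth$ is constant, the contraction principle gives a unique solution that is continuous in $H$ and square integrable in time with values in the form domain of $L_{\tth}$. It satisfies the energy identity.

Let $v_0=S_{N/2}u$ and $\sigma_0=T_{N/2}u$. Then
\[
v=v_0+S_{N/2}\eta,\qquad\sigma=\sigma_0+T_{N/2}\eta+w.
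\]
By Lemma \ref{lem:comm}, $\|\nabla v\|_\infty\le cK$ and $\|\sigma_0\|_\infty\le cK/N\le\al/N$. Thus $\chi(\sigma_0)=\sigma_0$, and
\[
\cB-B(u,u)=2B(v,w)+\cP\dv Z+E,
\]
where
\begin{align*}
Z&=\chi(\sigma)\otimes\chi(\sigma)-\chi(\sigma_0)\otimes\chi(\sigma_0),\\
E&=B(v+v_0+2\sigma_0,\,S_{N/2}\eta)+2B(v,T_{N/2}\eta).
\end{align*}
The map $\chi$ is $1$-Lipschitz and bounded by $\al/N$, and $\eta\in P_NH$. Hence
\[
\|Z\|\le\frac{2\al}N(\|w\|+\|\eta\|),\qquad\|E\|\le C\|\eta\|.
\]
The second bound in \eqref{est:stress} follows at once.

For the first bound, note that the wavenumbers of $S_{N/4}v$ are at most $N/2$, while those of $w$ exceed $N$. Therefore
\[
\|P_nB(v,w)\|=\|P_nB(T_{N/4}v,w)\|\le n\|T_{N/4}v\|_\infty\|w\|\le cK\|w\|\le\tfrac\al4\|w\|.
\]
Also $\|P_n\dv Z\|\le n\|Z\|\le\frac\al2(\|w\|+\|\eta\|)$. This proves \eqref{est:stress}.

The error satisfies
\[
w_t+L_{\tth}w+Q_N(\cB-B(u,u))=-Q_ND_{\tth}-Q_Ne.
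\]
Testing with $w$ gives
\[
\tfrac12\tfrac d{dt}\|w\|^2+\nu_0\|\nabla w\|^2\le cK\|w\|^2+\frac{2\al}N(\|w\|+\|\eta\|)\|\nabla w\|+\big(\|Q_nD_{\tth}\|+C\delta\big)\|w\|.
\]
We have $\|w\|\le\|\nabla w\|/N$ and $\al/N^2\le\nu_0/C_0$. So the middle term on the right is at most $\frac12\nu_0\|\nabla w\|^2+C\delta^2$. Moreover $\nu_0\|\nabla w\|^2\ge C_0\al\|w\|^2$. Young's inequality now gives \eqref{est:w} when $C_0$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first check that the updates do not accumulate. Since $\|Q_nD_\vth\|\le C$ for all $\vth$, inequality \eqref{est:w} bounds $w$ independently of the updates. By \eqref{est:stress}, $\cR_\vth$ is then bounded uniformly in $\vth$. Hence $F_t(\vth)$ is Lipschitz in $t$, uniformly in $\vth$. The quantity $F_t(\theta_j)-\min_\Theta F_t$ vanishes at $t_j$ and must reach $e^{-\al t}$ before the next update. On a compact time interval, the updates are therefore separated by a fixed positive time. By construction,
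\begin{equation}\label{est:fit}
F_t(\tth(t))\le F_t(\theta)+e^{-\al t}\qquad\text{for all }t\in[0,T).
\end{equation}

Integration by parts shows that the nudged copy of $u_t$ is $\mu(u-\bar u)-\mu e^{-\mu t}u(0)$. Take nudged copies in \eqref{eq:model}, apply $\Pi$, and subtract the result from \eqref{def:res}. For every $\vth\in\Theta$ we obtain
\[
\cR_\vth=P_n\bar D_\vth+\Pi\Big[\overline{\cB-B(u,u)}+\mu(\eta-\bar\eta)+L_\vth\bar\eta+\bar e+\mu e^{-\mu t}u(0)\Big].
\]
By \eqref{est:bar} and \eqref{est:stress},
\[
\mem{\cR_\vth-P_n\bar D_\vth}\le\sqrt2\,\al\mem{w}+C\big(\mem{\delta}+e^{-\al t/2}\big).
\]
Use this for $\vth=\tth(t)$ and for $\vth=\theta$, where $D_\theta=0$. Together with \eqref{est:fit}, it gives
\begin{equation}\label{est:X}
\mem{P_n\bar D_{\tth(t)}}^2\le c\al^2\mem{w}^2+C\big(e^{-\al t}+\mem{\delta}^2\big).
\end{equation}

Proposition \ref{prop:tail} holds for all $\vth$ with the same constants. At each time $t$ we may therefore apply it with $\vth=\tth(t)$. Inserting the result and \eqref{est:X} into \eqref{est:w}, we find
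\[
\tfrac d{dt}\|w\|^2+2\al\|w\|^2\le c\eps^2\al\mem{w}^2+C\big(e^{-\al t}+\mem{\delta}^2+\delta^2\big).
\]
Also $\frac d{dt}\mem{w}^2=\al\|w\|^2-\al\mem{w}^2$. If $c\eps^2\le\frac12$, then $W=\|w\|^2+\mem{w}^2$ satisfies
\[
W'+\tfrac\al2W\le C\big(e^{-\al t}+\mem{\delta}^2+\delta^2\big),\qquad W(0)\le R^2.
\]
Gr\"onwall's inequality and Fubini's theorem give $W\le C\cN$. Finally, \eqref{est:bar} implies
\[
\mem{\bar D_{\tth(t)}}^2\le\mem{P_n\bar D_{\tth(t)}}^2+2\mem{Q_nD_{\tth(t)}}^2,
\]
and the right side is at most $C\cN(t)$ by \eqref{est:tail} and \eqref{est:X}. \qed

\subsection{Proofs of Theorems \ref{thm:det} and \ref{thm:par}}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $\eta=P_N(u'-u)$ and $\delta_*=\sup_{t\le0}\|\eta\|$. Since $\|u-u'\|\le2R$, we may assume that $\delta_*$ is small enough that $\|\nabla\eta\|_\infty\le K$. Run the algorithm with $\mu=\mu_0$ from a time $t_0<0$, on the data $y=P_Nu'$. These are exact data for $u'$, and data with noise $\eta$ for $u$. Applying Theorem \ref{thm:main} to both solutions gives
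\[
\|Q_N(u-u')(t)\|^2\le Ce^{-\al(t-t_0)/2}+C\delta_*^2.
\]
Let $t_0\to-\infty$. If $u=u'$, subtracting the two equations and applying $Q_{M_0}$ shows that $D_{\theta'}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:par}]
The first inequality follows from \eqref{est:main} and the definition of $\lambda$. When $\delta=0$,
\[
P_{M_0}(y_t+L_{\tth}y+\cB)-f=P_{M_0}\big((L_{\tth}-L_\theta)u+\cB-B(u,u)\big).
\]
By \eqref{est:stress}, this is bounded by $C(\dist(\tth,\theta)+\|w\|)$. The last assertion of the theorem follows.

Now suppose that $\lambda(\tau_j)\to0$ for some $\tau_j\to\infty$. Choose $\vth_j$ for which the ratio defining $\lambda(\tau_j)$ tends to zero, and set
\[
(\varphi_j,g_j)=\frac{(\ell_{\vth_j}-\ell_\theta,\ g_{\vth_j}-g_\theta)}{\dist(\vth_j,\theta)}.
\]
We pass to a subsequence, using Lemma \ref{lem:symbol}(b), the bounds \eqref{cond:u} and the Arzel\`a--Ascoli theorem. Then $\varphi_j\to\varphi\in\cF$, $g_j\to g^*$, and $u(\tau_j+\cdot)\to U$, where $(\varphi,g^*)\ne0$ and $U$ is a limit trajectory.

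Fix $k$ with $|k|>M_0$. By dominated convergence, the $k$th Fourier coefficient of $\bar D_{\vth_j}(\tau_j+t)/\dist(\vth_j,\theta)$ converges to
\[
\mu\int_{-\infty}^te^{-\mu(t-\tau)}\big(\varphi(|k|)\hat U_k(\tau)-\hat g^*_k\big)\,d\tau.
\]
By Fatou's lemma this limit vanishes for $t\le0$. Differentiating in $t$ gives
\begin{equation}\label{eq:degen}
\varphi(|k|)\hat U_k(t)=\hat g^*_k\qquad\text{for }|k|>M_0,\ t\le0.
\end{equation}
If $\varphi=0$, then $g^*=0$, which is excluded. So $\varphi$ has finitely many zeros, by Lemma \ref{lem:symbol}(a). Since $g^*\in P_MH$, the trajectory $U$ is a trigonometric polynomial.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:nse}, \ref{thm:avg} and \ref{thm:sparse}}

\begin{proof}[Proof of Theorem \ref{thm:nse}]
Here $p=s=2$. We use three classical estimates, none of which is harmed by a drag $\gamma\ge0$.

First, mean-free solutions of $\phi_t+u\cdot\nabla\phi=\nu\Delta\phi$ on $\T^2$ satisfy
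\[
\|\phi(t+\tau)\|_\infty\le c(\nu\tau)^{-1/2}e^{-\nu\tau/2}\|\phi(t)\|,
\]
uniformly in the divergence-free drift. This is Nash's estimate \cite{Nash} combined with the Poincar\'e inequality. Duhamel's formula for the vorticity $\omega$ then gives
\[
\limsup_{t\to\infty}\|\omega\|_\infty\le cM\|g\|/\nu\le c\nu_0MG.
\]
Second, there is an absorbing ball in every Sobolev space, and its radius in $H^3$ is at most $c\nu_0G(M+G)^2$; see \cite[Section 2]{M1}. Third, whenever $\Omega\ge\|\omega\|_\infty$, the logarithmic inequality of \cite{BKM} gives
\[
\|\nabla u\|_\infty\le c\,\Omega\log\big(e+\|u\|_{H^3}/\Omega\big).
\]
Hence \eqref{cond:u} holds on an absorbing set, with $K=c\nu_0MG\log(e+MG)$ and with $R$ depending only on the ranges in \eqref{eq:nse}. The hypothesis on $N$ allows the choice $\al=C_0K$ in \eqref{cond:N}. Part (a) follows from Theorem \ref{thm:main}.

For (b), by Theorem \ref{thm:par} it suffices to show that $\liminf\lambda=0$ can occur only for $g$ in a null set. If it occurs, there is a bounded solution $U$ of \eqref{eq:nse} on $(-\infty,0]$ that satisfies \eqref{eq:degen} with $\varphi\ne0$. In this case $\varphi$ is a linear combination of $1$ and $r^2$, so it has at most one positive zero. Away from one circle of wavevectors, $U$ is therefore constant in time and supported in $|k|\le M$.

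If $z\in H$ has all its wavevectors on one circle, then $B(z,z)=0$. Thus, for all smooth $x\in H$,
\begin{equation}\label{eq:circle}
(B(x,z),z)=-\tfrac12(B(z,z),x)=0.
\end{equation}
Apply this to $z(t)=U(t)-U(t-\tau)$, which solves $z_t+L_\theta z+B(U(t)+U(t-\tau),z)=0$. We get $\frac d{dt}\|z\|^2\le-2\nu_0\|z\|^2$. Since $z$ is bounded on $(-\infty,0]$, it vanishes. So $U$ is steady, and $U=x+z$, where $x\in P_MH$ and $z$ is supported on a circle $\Gamma$ of radius greater than $M$.

Let $P_\Gamma$ be the projection onto that circle. Then
\[
L_\theta z+2P_\Gamma B(x,z)=-P_\Gamma B(x,x).
\]
By \eqref{eq:circle}, the operator on the left is invertible on $P_\Gamma H$ for every $x$. Hence $z=z(x)$ is real-analytic on $P_MH$, and $z(x)=O(\|x\|^2)$. The other unforced modes impose the analytic equation
\begin{equation}\label{eq:constraint}
(Q_M-P_\Gamma)B\big(x+z(x),x+z(x)\big)=0,
\end{equation}
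whose quadratic part at $x=0$ is $(Q_M-P_\Gamma)B(x,x)$.

Two modes interact nontrivially when their wavevectors are not parallel and have different lengths. So $(M,0)$ and $(0,1)$ generate $(M,1)$, while $(M,0)$ and $(1,1)$ generate $(M+1,1)$. Both results lie outside $|k|\le M$, and at least one is off $\Gamma$. The left side of \eqref{eq:constraint} is therefore not identically zero, and its zero set is null. The force
\[
g=L_\theta x+P_MB(x+z(x),x+z(x))
\]
lies in the image of this set under a smooth map of $P_MH$ into itself. That image is null, and there are only countably many circles $\Gamma$ to consider.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
The operator $I_h$ is an orthogonal projection. By the Poincar\'e inequality on cubes, $(I-I_h)P_N$ has norm at most $hN$, and so does its adjoint $P_N(I-I_h)$. If $hN\le\frac12$, then \eqref{eq:avg} determines $y$ as a bounded affine function of $q$. The coupled system is then locally well posed, and it can be continued while $q$ stays bounded.

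With $\eta=y-P_Nu$, equation \eqref{eq:avg} reads $\eta=P_N(I-I_h)(\eta+w)$. Hence
\[
\|\eta\|\le2hN\|w\|.
\]
For small $h$ we have $\|\nabla\eta(0)\|_\infty<K$. As long as $\|\nabla\eta\|_\infty\le K$, Theorem \ref{thm:main} applies to the signal $y$ and gives
\[
\|w(t)\|^2\le Ce^{-\al t/2}+Ch^2\int_0^te^{-\al(t-\tau)/2}\|w(\tau)\|^2\,d\tau.
\]
If $Ch^2\le\al/4$, Gr\"onwall's inequality yields $\|w\|^2\le Ce^{-\al t/4}$. Then $\|\nabla\eta\|_\infty\le Ch\le K/2$ for small $h$, so these bounds hold for all time by continuity. It follows that $\cN(t)\le Ce^{-\al t/4}$, and \eqref{est:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Assume $\tau_*\le1$, and put $\Xi=\|w\|^2+\dist(\tth,\theta)^2$. The coupled system is locally well posed as before. The error $\eta=y-P_Nu$ vanishes at the sampling times, and between them
\[
\eta_t=-L_{\tth}\eta-P_ND_{\tth}-P_N(\cB-B(u,u)).
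\]
As long as $\|\nabla\eta\|_\infty\le K$, \eqref{est:stress} gives $\|\eta_t\|\le C(\|\eta\|+\Xi^{1/2})$. Therefore
\begin{equation}\label{est:eta}
\|\eta(t)\|^2\le C\tau_*^2\sup\{\Xi(\tau):\ \max(0,t-\tau_*)\le\tau\le t\}.
\end{equation}
On the same interval $\Xi\le C$, by Theorem \ref{thm:main} and the compactness of $\Theta$. For small $\tau_*$, \eqref{est:eta} then gives $\|\nabla\eta\|_\infty\le K/2$, and the interval is $[0,\infty)$.

We have $\lambda(t)\ge\lambda_\infty/2$ after a finite time, and $\Xi$ is bounded before that time. By Theorems \ref{thm:main} and \ref{thm:par}, for all $t\ge0$,
\[
\Xi(t)\le C_ue^{-\al t/2}+C(1+\lambda_\infty^{-1})\int_0^te^{-\al(t-\tau)/2}\|\eta(\tau)\|^2\,d\tau,
\]
where only $C_u$ depends on the solution. Let $\Xi_*(t)=\sup_{\tau\le t}e^{\al\tau/4}\Xi(\tau)$. By \eqref{est:eta},
\[
\Xi_*\le C_u+C(1+\lambda_\infty^{-1})\tau_*^2\,\Xi_*.
\]
For small $\tau_*$ this gives $\Xi_*\le2C_u$. The bound on $\eta$ follows from \eqref{est:eta}.
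\end{proof}

\section{Conclusion}\label{sect:conc}

For the equations \eqref{eq:model}, partial observations lose nothing once they reach a fixed multiple of the forcing and dissipation wavenumbers. They determine the state, and they identify the dissipation and the force to the same extent as the full state does. Excitation decides which parameters can be identified, but it does not enter the resolution or the recovery of the state.

The results have several limits. The domain is periodic and the nonlinear term is known. A part of the force outside the band $|k|\le M$ is treated as a model error, and white-noise forcing is excluded by \eqref{cond:u}. In three dimensions, \eqref{cond:u} is an assumption on the observed flow. The constant $C_0$ given by the proof grows rapidly with $p$, and the algorithm has not been tested numerically. It would be of interest to find a version of Proposition \ref{prop:tail} for domains with walls, or for unknown nonlinear terms.

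\end{document}
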